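# Mass quantization for the Tzitzéica equation by cutting along a level set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jevnikar and Yang proved that the local blow-up masses of $\Delta u+h_1e^u-h_2e^{-2u}=0$ are multiples of $8\pi$ and $4\pi$. We give a short, self-contained proof under weaker hypotheses. A $3\times3$ linear ODE shows that the flux of $\nabla u$ through suitable closed curves is close to $4\pi\mathbb Z$. The two masses lie on opposite sides of a level set of $u$, so each is close to a sum of such fluxes. The Pohozaev identity supplies the remaining factor $2$. No bubble is extracted and no classification theorem is used.

## 1. The result

Let $B_r\subset\mathbb R^2=\mathbb C$ be the disc of radius $r$ about $0$, and let $\mathbb N_0=\{0,1,2,\dots\}$. We consider $u\in C^2(B_1)\cap C(\overline{B_1})$ and positive $h_1,h_2\in C^1(B_1)$ satisfying

$$\Delta u+h_1e^u-h_2e^{-2u}=0\quad\text{in }B_1,\tag{1}$$

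$$|\nabla\log h_j|\le\Lambda\quad(j=1,2),\qquad \int_{B_1}\big(h_1e^u+h_2e^{-2u}\big)\le\Lambda,\qquad \operatorname*{osc}_{\partial B_1}u\le\Lambda.\tag{2}$$

**Theorem 1.** *Let $(u_k,h_1^k,h_2^k)$ satisfy (1) and (2) with $\Lambda$ independent of $k$. Suppose that the local masses*

$$\sigma_1=\lim_{r\to0}\lim_{k\to\infty}\frac1{2\pi}\int_{B_r}h_1^ke^{u_k},\qquad \sigma_2=\lim_{r\to0}\lim_{k\to\infty}\frac1{2\pi}\int_{B_r}h_2^ke^{-2u_k}$$

*exist, as they always do along a subsequence. Then*

$$\sigma_1\in4\mathbb N_0,\qquad \sigma_2\in2\mathbb N_0,\qquad (\sigma_1-\sigma_2)^2=4\sigma_1+2\sigma_2.$$

*More precisely, for some $m\in\mathbb Z$ the pair $(\sigma_1,\sigma_2)$ equals*

$$\big(2m(3m-1),\ 2(3m-1)(m-1)\big)\quad\text{or}\quad\big(2(3m-2)(m-1),\ 2(3m-5)(m-1)\big).$$

This contains the main theorem of Jevnikar and Yang [JY, Theorem 1.1]. They assume in addition that $h_j^k(0)=1$, that $C^{-1}\le h_j^k\le C$ with uniform $C^3$ bounds, and that $0$ is the only blow-up point of $|u_k|$. We need none of these assumptions. In particular, the coefficients may tend to zero, as they do in the application to mean field equations (Section 3).

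### Previous work

For the Liouville equation, quantization is due to Li and Shafrir [LS], following Brezis and Merle [BM]. For the sinh-Gordon equation, Ohtsuka and Suzuki [OS] found the quadratic relation between the masses. Jost, Wang, Ye and Zhou [JWYZ] proved quantization using harmonic maps and constant mean curvature surfaces. Jevnikar, Wei and Yang [JWY] treated general coefficients.

The proof for (1) in [JY] adapts [JWY]. It selects bubbling discs, uses a Harnack inequality, and follows fast and slow decay through all scales. It then merges groups of bubbles inductively. It relies on the classification of entire Liouville solutions and on a quantization theorem for the Liouville equation with several singular sources. Liu and Wang [LW] and Cui, Nie and Yang [CNY] extend this scheme to affine Toda systems. Every proof for (1) that I know of follows it. Towers of bubbles realizing the masses are constructed in [PR]; see also [BP].

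The zero-curvature form of the constant-coefficient equation is classical [FG, M]. Jost, Lin and Wang [JLW] used holonomy in the blow-up analysis of the $SU(3)$ Toda system. Recently, Nie [N] determined the local masses of constant-coefficient Toda systems of finite type from holomorphic invariants on one outer circle, without a bubble decomposition. Lee, Li, Wei, Yang and Zhang [LLWYZ] obtained congruences for the local masses of the singular $SU(3)$ system with variable coefficients.

In those systems the Cartan matrix is invertible, so the fluxes through an outer circle determine all the masses. For (1), that flux gives only $\sigma_1-\sigma_2$. Its quantization is not enough even together with the quadratic relation, as the pair $(40/3,16/3)$ shows.

### What is new

The new step is to apply a holonomy estimate to *every component of a level set of $u$* and to sum the errors by the coarea formula. This separates the two masses and replaces the whole bubble analysis.

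The resulting proof uses only Green's and Stokes' formulas, linear ODEs, the coarea formula and Sard's theorem. It also gives a quantitative estimate for each individual solution (Proposition 3).

## 2. Proof of Theorem 1

Until §2.4 we work with a single solution of (1)–(2). The constants $C$, and those implicit in $O(\cdot)$, depend only on $\Lambda$. Write $z=x+iy$ and

$$a=(h_1e^u)^{1/2},\qquad b=(h_2e^{-2u})^{1/2},\qquad f=a^2-b^2=-\Delta u.$$

Replacing $(u,h_1,h_2)$ by $(u-c,\,e^ch_1,\,e^{-2c}h_2)$ preserves $a$, $b$, (1) and (2). We may therefore assume $h_1(0)=h_2(0)=\lambda$, so that $e^{-\Lambda}\lambda\le h_j\le e^\Lambda\lambda$. Since $e^u+e^{-2u}\ge1$, the mass bound gives $\lambda\le C$. Hence

$$a\le C\ \text{ where }u\le1,\qquad b\le C\ \text{ where }u\ge0.\tag{3}$$

Green's representation formula gives

$$\nabla u(z)=-\frac1{2\pi}\int_{B_1}\frac{z-\zeta}{|z-\zeta|^2}f(\zeta)\,d^2\zeta+O(1),\qquad z\in B_{1/2}.\tag{4}$$

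Here the mass bound controls the regular part of the Green function, and the oscillation bound controls the gradient of the Poisson integral.

Fix $0<r\le1/16$ and put $D=B_{2r}$. On $D$ define

$$\phi(y)=\int_{\{x\,:\,(x,y)\in D\}}(a+b)(x,y)\,dx,\qquad w=a+b+\phi(y).$$

By Cauchy–Schwarz and the mass bound,

$$\int_{-2r}^{2r}\phi(y)^2\,dy\le Cr.\tag{5}$$

### 2.1. The flux through a closed curve

Let $\omega=u_x\,dy-u_y\,dx$, so that $d\omega=-f\,dx\wedge dy$. Arc length is denoted by $d\ell$.

**Lemma 2.** *For every closed piecewise $C^1$ curve $\gamma$ in $D$,*

$$\operatorname{dist}\Big(\int_\gamma\omega,\ 4\pi\mathbb Z\Big)\le C\int_\gamma w\,d\ell.$$

*Proof.* We use the classical Lax matrices

$$H=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},\qquad \Phi=\frac12\begin{pmatrix}0&a&0\\0&0&a\\b&0&0\end{pmatrix},\qquad U=\tfrac12u_zH+\Phi.$$

The matrices $P=U-U^*$ and $Q=i(U+U^*)$ are skew-Hermitian and of class $C^1$, and

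$$P\,dx+Q\,dy=\tfrac i2H\omega+O(a+b).\tag{6}$$

Put $R=\Phi_{\bar z}-\frac12u_{\bar z}[H,\Phi]$. The curvature $F=Q_x-P_y+[P,Q]$ is

$$F=2i\big(U_{\bar z}+(U_{\bar z})^*+[U,U^*]\big)=2i\big(\tfrac14(\Delta u)H+[\Phi,\Phi^*]+R+R^*\big).$$

Since $[\Phi,\Phi^*]=\frac14(a^2-b^2)H$, the first two terms on the right cancel by (1). The only nonzero entries of $R$ are

$$R_{12}=R_{23}=\tfrac12\big(a_{\bar z}-\tfrac12u_{\bar z}a\big)=\tfrac a4(\log h_1)_{\bar z},\qquad R_{31}=\tfrac12\big(b_{\bar z}+u_{\bar z}b\big)=\tfrac b4(\log h_2)_{\bar z}.$$

Thus $|F|\le C(a+b)$ in operator norm.

Define a matrix function $g$ on $D$ as follows. Start from $g(0)=I$, solve $g_y=gQ$ along the axis $x=0$, and then solve $g_x=gP$ along each horizontal chord. Then $g$ is unitary and $C^1$, and $(g_y)_x=g_yP+gP_y$. The matrix $E=(g_y-gQ)g^{-1}$ vanishes on $x=0$ and satisfies

$$E_x=g\big(P_y-Q_x-[P,Q]\big)g^{-1}=-gFg^{-1}.$$

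Because $g$ is unitary, integration in $x$ gives $|g_y-gQ|\le C\phi(y)$. By (6), the first column $\psi$ of $g$ therefore satisfies

$$|\psi|=1,\qquad \big|d\psi-\tfrac i2\,\omega\,\psi\big|\le Cw.$$

Let $\theta$ be the integral of $\omega$ along $\gamma$ from its initial point. The derivative of $e^{-i\theta/2}\psi$ with respect to arc length has norm at most $Cw$. The unit vector $\psi$ is the same at both ends of $\gamma$, so

$$\Big|\exp\Big(-\frac i2\int_\gamma\omega\Big)-1\Big|\le C\int_\gamma w\,d\ell.$$

Finally, $\operatorname{dist}(\theta,4\pi\mathbb Z)\le\pi|e^{-i\theta/2}-1|$ for every real $\theta$. ∎

The last step is the familiar argument for flux quantization in a superconducting ring, with $\psi$ as the order parameter.

### 2.2. Cutting along a level set

Put

$$m_1=\frac1{2\pi}\int_{B_r}a^2,\qquad m_2=\frac1{2\pi}\int_{B_r}b^2,\qquad \varepsilon=\Big(\int_{B_{2r}\setminus B_r}(a^2+b^2)\Big)^{1/2}.$$

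**Proposition 3.** *For $j=1,2$ we have $\operatorname{dist}(m_j,2\mathbb Z)\le C(r+\varepsilon)$.*

*Proof.* **Choice of a circle.** By Cauchy–Schwarz and (5),

$$\frac1r\int_{B_{2r}\setminus B_r}w\le C\|w\|_{L^2(B_{2r}\setminus B_r)}\le C(r+\varepsilon).$$

So there is $s\in(r,2r)$ with

$$\int_{\partial B_s}w\,d\ell\le C(r+\varepsilon).\tag{7}$$

**Choice of a level.** For $\zeta=\xi+i\eta$ we have $|z-\zeta|\ge|x-\xi|^{3/4}|y-\eta|^{1/4}$. By Cauchy–Schwarz and (5),

$$\int_D\frac{1+\phi(y)}{|z-\zeta|}\,dx\,dy\le\int_{-2r}^{2r}\frac{dx}{|x-\xi|^{3/4}}\int_{-2r}^{2r}\frac{1+\phi(y)}{|y-\eta|^{1/4}}\,dy\le Cr^{1/4}\cdot r^{1/4}r^{1/2}=Cr,$$

uniformly in $\zeta$. With (4) this gives $\int_D(1+\phi)|\nabla u|\le Cr$. By (3), $w\le C(1+\phi)$ on $\{0\le u\le1\}$. The coarea formula now yields

$$\int_0^1\Big(\int_{D\cap\{u=t\}}w\,d\ell\Big)dt=\int_{D\cap\{0<u<1\}}w\,|\nabla u|\le Cr.$$

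By Sard's theorem, almost every $t$ is a regular value of both $u$ and $u|_{\partial B_s}$. Choose such a $t\in(0,1)$ with

$$\int_{D\cap\{u=t\}}w\,d\ell\le Cr.\tag{8}$$

**The cut.** Let $\Omega_+=B_s\cap\{u>t\}$ and $\Omega_-=B_s\cap\{u<t\}$. The level set is a regular curve transverse to $\partial B_s$. Hence each of $\partial\Omega_\pm$ is a finite, possibly empty, union of disjoint closed piecewise $C^1$ curves in $\partial B_s\cup\{u=t\}$.

Apply Lemma 2 to each curve, with its boundary orientation, and add. The distance to $4\pi\mathbb Z$ is subadditive, so Stokes' theorem, (7) and (8) give

$$\operatorname{dist}\Big(\int_{\Omega_\pm}f,\ 4\pi\mathbb Z\Big)\le C\int_{\partial\Omega_\pm}w\,d\ell\le C(r+\varepsilon).$$

This bound does not depend on the number of curves or on how they are nested.

By (3), $b\le C$ on $\Omega_+$ and $a\le C$ on $\Omega_-$. Therefore

$$\int_{\Omega_+}f=\int_{B_s}a^2+O(r^2),\qquad \int_{\Omega_-}f=-\int_{B_s}b^2+O(r^2).$$

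Replacing $B_s$ by $B_r$ changes these integrals by at most $\varepsilon^2\le C\varepsilon$. ∎

### 2.3. The Pohozaev identity

We derive the known quadratic relation by symmetrizing the Green kernel, as in [OS]. This needs no pointwise estimate of $u$. Put

$$\tau=\int_{B_{\sqrt r}\setminus B_r}(a^2+b^2).$$

Since $2r\le\sqrt r/2$, we have $\varepsilon^2\le\tau$.

**Lemma 4.** *We have $\big|(m_1-m_2)^2-4m_1-2m_2\big|\le C(\sqrt r+\tau)$.*

*Proof.* By (2), the function $V=a^2+\frac12b^2$ satisfies $\nabla V=f\nabla u+O(V)$. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and put $X(z)=\chi(z/r)\,z$. Then $|X|\le Cr$ and $|\nabla X|\le C$. Integrate by parts, insert (4), and symmetrize in $z$ and $\zeta$:

$$\int_{B_1}V\operatorname{div}X=-\int_{B_1}f\,X\cdot\nabla u+O(r)=\frac1{4\pi}\iint_{B_1\times B_1}K(z,\zeta)f(z)f(\zeta)+O(r),\tag{9}$$

where

$$K(z,\zeta)=\frac{(X(z)-X(\zeta))\cdot(z-\zeta)}{|z-\zeta|^2},\qquad |K|\le C.$$

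The left side of (9) is $\pi(4m_1+2m_2)+O(\tau)$. Split the double integral into three parts.

- If both points lie in $B_r$, then $K=1$. This part equals $4\pi^2(m_1-m_2)^2$.
- If one point lies outside $B_{\sqrt r}$, then $K=0$ unless the other lies in $B_{2r}$. In that case $|z-\zeta|\ge\sqrt r/2$, so $|K|\le C\sqrt r$. This part is $O(\sqrt r)$.
- Otherwise, at least one point lies in $B_{\sqrt r}\setminus B_r$. This part is $O(\tau)$.

So the right side of (9) is $\pi(m_1-m_2)^2+O(\sqrt r+\tau)$. ∎

### 2.4. Conclusion

Apply Proposition 3 and Lemma 4 to $u_k$. Let $k\to\infty$ and then $r\to0$. By the definition of the local masses, $m_j\to\sigma_j$ and $\tau\to0$, so also $\varepsilon\to0$. Hence

$$\sigma_1=2p,\qquad \sigma_2=2q,\qquad (\sigma_1-\sigma_2)^2=4\sigma_1+2\sigma_2$$

with $p,q\in\mathbb N_0$. For $n=p-q$ the last identity reads $n^2=2p+q$, that is,

$$3p=n(n+1),\qquad 3q=n(n-2).$$

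Since $n(n+1)$ is even, $p$ is even, and so $\sigma_1\in4\mathbb N_0$. Since $3$ divides $n(n+1)$, either $n=3m-1$ or $n=3m-3$ for some $m\in\mathbb Z$. These give the two stated families. Theorem 1 is proved. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1. We check that the theorem applies where quantization is used in [JY], by standard arguments. We then note that the Moser–Trudinger inequality of [JY] needs no quantization.

### 3.1. Blow-up points and normalization

We use the following case of [BM, Theorem 1]. If $-\Delta v=f$ in a disc $B\subset B_1$, $v=0$ on $\partial B$, and $\|f\|_{L^1(B)}\le\pi$, then $\int_Be^{3|v|}$ is bounded by an absolute constant. Write $\bar u(t)$ for the mean of $u$ on $\partial B_t$.

**Proposition 5.** *In the setting of Theorem 1:*

1. *If $(\sigma_1,\sigma_2)=(0,0)$, then $h_1^ke^{u_k}$ and $h_2^ke^{-2u_k}$ are uniformly bounded near $0$. Thus $(0,0)$ is excluded at a blow-up point.*
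2. *Otherwise, for every small $\delta>0$, either $h_1^k(0)e^{\bar u_k(\delta)}\to0$ or $h_2^k(0)e^{-2\bar u_k(\delta)}\to0$.*

*Proof.* 1. Choose $\delta\le1/2$ with $\|f_k\|_{L^1(B_\delta)}\le\pi$ for large $k$. Write $u_k=v_k+\eta_k$ on $B_\delta$, with $\eta_k$ harmonic and $v_k=0$ on $\partial B_\delta$. Then $e^{3|v_k|}$ is bounded in $L^1$. By (4) and Poincaré's inequality, $\eta_k$ is bounded in $L^1(B_\delta)$ modulo constants, so it has bounded oscillation on $B_{\delta/2}$.

On that disc the two densities are comparable to $\alpha_ke^{v_k}$ and $\beta_ke^{-2v_k}$ for some constants $\alpha_k,\beta_k$. These constants are bounded, by the mass bound and Jensen's inequality. So $f_k$ is bounded in $L^{3/2}(B_{\delta/2})$. Interior estimates now bound $v_k$, and hence both densities, on $B_{\delta/4}$.

2. By the quadratic relation, $d=\sigma_1-\sigma_2$ is nonzero and $d^2\ge\max(4d,-2d)$. So $d\ge4$ or $d\le-2$. Put $(v_k,j)=(u_k,1)$ in the first case and $(v_k,j)=(-2u_k,2)$ in the second. Since $-t\bar u_k'(t)=\frac1{2\pi}\int_{B_t}f_k$, dominated convergence gives, for small $\delta$,

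$$\lim_k\big(\bar v_k(t)-\bar v_k(\delta)\big)\ge2\log(\delta/t),\qquad 0<t<\delta.$$

By Jensen's inequality on circles,

$$\Lambda\ge e^{-\Lambda}h_j^k(0)e^{\bar v_k(\delta)}\int_0^\delta2\pi t\,e^{\bar v_k(t)-\bar v_k(\delta)}\,dt.$$

The last integral tends to infinity by Fatou's lemma. ∎

Part 2 shows why the weaker hypotheses matter. Taken literally, the conditions $h_j^k(0)=1$ and $|u_k|\le C(K)$ on compact sets $K\subset B_1\setminus\{0\}$, as printed in the arXiv version of [JY], force both masses to vanish. Our proof makes no use of this slip of normalization. Theorem 1 covers the intended situation, in which the masses are nonzero.

### 3.2. Compactness on surfaces

Let $M$ be a closed connected Riemannian surface of area one, and let $h_1,h_2$ be smooth positive functions on $M$. The following is the compactness statement used in the existence theorem of [JY].

**Corollary 6.** *Let $u_k$ be solutions with mean zero of*

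$$-\Delta u_k=\rho_{1,k}\Big(\frac{h_1e^{u_k}}{\int_Mh_1e^{u_k}}-1\Big)-\rho_{2,k}\Big(\frac{h_2e^{-2u_k}}{\int_Mh_2e^{-2u_k}}-1\Big),$$

*where $\rho_{j,k}\to\rho_j>0$, $\rho_1\notin8\pi\mathbb Z$ and $\rho_2\notin4\pi\mathbb Z$. Then $(u_k)$ is bounded in $L^\infty(M)$.*

*Proof.* Write the right side as $\lambda_{1,k}h_1e^{u_k}-\lambda_{2,k}h_2e^{-2u_k}+c_k$. The $\lambda_{j,k}$ are bounded by Jensen's inequality, and $u_k$ is bounded in $L^1$ by Green's formula. Passing to subsequences, suppose that $\|u_k\|_\infty\to\infty$ and that the two densities converge weakly to measures $\mu_1,\mu_2$.

Let $S$ be the finite set of atoms of $\mu_1+\mu_2$ of mass at least $\pi$. Near a point outside $S$, we can write $u_k=v_k+\eta_k$, where $e^{3|v_k|}$ is bounded in $L^1$ by [BM], and $\eta_k$ has bounded Laplacian and bounded $L^1$ norm. As above, $u_k$ is then locally bounded off $S$. In particular, $S\ne\emptyset$.

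About $p\in S$ take an isothermal disc, with metric $e^\varphi|dz|^2$, whose closure contains no other point of $S$. Fix a smooth function $q$ with Euclidean Laplacian $e^\varphi$. Then $u_k+c_kq$ satisfies (1)–(2), with coefficients $\lambda_{1,k}h_1e^{\varphi-c_kq}$ and $\lambda_{2,k}h_2e^{\varphi+2c_kq}$. Theorem 1 gives $\mu_1(\{p\})\in8\pi\mathbb Z$ and $\mu_2(\{p\})\in4\pi\mathbb Z$.

By Proposition 5, $\lambda_{j,k}\to0$ for some $j$. For this $j$ we have $\rho_j=\mu_j(M)=\mu_j(S)$, a contradiction. ∎

### 3.3. The sharp Moser–Trudinger inequality

Put $\mathcal E(v)=\frac12\int_M|\nabla v|^2$. Quantization is also used in [JY, Theorem 1.3] to prove

$$8\pi\log\int_Me^u+2\pi\log\int_Me^{-2u}\le\mathcal E(u)+C_M\qquad\text{for }u\in H^1(M),\ \int_Mu=0.\tag{10}$$

This follows by truncation from the classical inequality $8\pi\log\int_Me^v\le8\pi\int_Mv+\mathcal E(v)+C_M$.

By density we may take $u$ smooth. Let $t$ be the largest number with $t\ge0$ and $t^2|\{|u|\ge t\}|\ge1$, or $t=0$ if there is none. Put

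$$u_+=(u-t)^+,\qquad u_-=(-u-t)^+,\qquad u_0=u-u_++u_-.$$

Then $\mathcal E(u)=\mathcal E(u_+)+\mathcal E(u_-)+\mathcal E(u_0)$. By the choice of $t$,

$$\int_M(u_++u_-)\le\int_0^\infty\min(1,s^{-2})\,ds=2,$$

so $|\int_Mu_0|\le2$. The Sobolev–Poincaré inequality gives

$$t^{3/4}\le\|u_0\|_{L^8}\le C_M\big(1+\mathcal E(u_0)^{1/2}\big),$$

and hence $12\pi t\le\mathcal E(u_0)+C_M$. Now use $u\le t+u_+$ and $-2u\le2t+2u_-$, and apply the classical inequality to $u_+$ and $2u_-$. The left side of (10) is at most

$$12\pi t+\mathcal E(u_+)+\mathcal E(u_-)+C_M\le\mathcal E(u)+C_M.$$

This proves (10). The boundary theorem and the topological argument of [JY] are not revisited here.
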